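\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\drule}[2]{\par\smallskip\noindent\textbf{#1}: \emph{#2}\par\smallskip}
\newcommand{\E}{\mathcal E}

\title{Monotonicity with Solid Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodall asked whether a ranked-ballot rule can keep the important features of the Single Transferable Vote while being more monotonic. We settle this for Droop proportionality and later-no-harm under reordering: in large electorates, a deterministic monotonic rule with both features exists if and only if there is a single seat or a single loser. The proof finds a runoff hidden inside any such rule. We then drop later-no-harm, and construct monotonic and exactly proportional rules for two seats, for two losers, and for single-peaked profiles.
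\end{abstract}

\section{Introduction}

The Single Transferable Vote (STV) is usually defended on two grounds. It is proportional: a group of voters who put the same candidates on top obtains its share of the seats. And it is safe to fill in the whole ballot: the way a voter orders her later choices cannot hurt her earlier ones. Its best known defect is that a winner can be defeated by being ranked higher \citep{DK77}. In 1997, Woodall wrote that ``a major unsolved problem is whether there exist rules that retain the important political features of STV and are also more monotonic'' \citep{W97}.

Depending on which features one wants to keep, this gives two questions about deterministic rules that elect $k$ out of $m$ candidates.
\begin{enumerate}
\item Is monotonicity compatible with proportionality for solid coalitions (PSC) together with later-no-harm?
\item Is monotonicity compatible with PSC alone?
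\end{enumerate}

We answer the first question for every $k$ and $m$, once the electorate is large enough. The three axioms are compatible exactly when $k=1$ or $m=k+1$ (Theorem~\ref{thm:imp} and Proposition~\ref{prop:easy}). The impossibility assumes neither anonymity nor neutrality.

Its proof rests on an idea from the analysis of approval with runoff by Delemazure, Lang, Laslier and Sanver \citep{DLLS22}. Monotonicity protects only the candidate who is raised, so it is hard to apply twice in a row. In a runoff rule, however, some information decides the second round without affecting the choice of the finalists. This information can be set so that a candidate's victory reveals who her opponent is. Monotonicity then protects the \emph{pair} of finalists, and the two can be raised in turn. An arbitrary committee rule has no finalists, but we show that the axioms create them: when only one seat is in doubt, two candidates compete for it, and second preferences act as the second round.

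For the second question our answers are positive. We give a monotonic PSC rule for two seats and any number of candidates (Theorem~\ref{thm:two}), and one for two losers and any number of seats (Theorem~\ref{thm:losers}). Together with Proposition~\ref{prop:easy}, they cover all elections with at most five candidates. We do not settle the second question when $k\ge3$ and $m\ge k+3$, except on single-peaked profiles (Theorem~\ref{thm:sp}).

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} introduces the axioms and the rules. Section~\ref{sec:analysis} contains the main results. Section~\ref{sec:sp} treats single-peaked preferences, and Section~\ref{sec:conclusion} concludes.

\section{Related work}\label{sec:related}

PSC is due to Dummett \citep{D84}. Woodall \citep{W94,W97} studied its Droop version, later-no-harm, later-no-help and several forms of monotonicity. The closest predecessors of Theorem~\ref{thm:imp} are his single-seat impossibility theorems \citep{W87,W97}. They use assumptions that treat the candidates alike, such as neutrality or agreement with plurality when each ballot names one candidate. Without such assumptions the single-seat problem has a solution (Proposition~\ref{prop:easy}), so the conflict we find needs several seats. Lieberman and Jones \citep{LJ26} recently distinguished an appending and a reordering version of later-no-harm for committee rules, and checked that STV satisfies both. We use the reordering version, which is the one that applies to complete rankings.

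Aziz and Lee \citep{AL20} introduced the Expanding Approvals Rule, which satisfies PSC and some weakenings of monotonicity. J.~Peters \citep{P24} states our second question as open, and answers two relaxations of it: the set of all PSC committees is a monotonic irresolute rule, and there is a monotonic lottery over PSC committees. We know of no earlier deterministic rule that is monotonic and satisfies PSC for two seats and arbitrarily many candidates. PSC is compatible with \emph{committee} monotonicity \citep{ALPPR24}, a different axiom that concerns changes in $k$; see also \citep{KPS26}.

Three of our rules start from the fractional committee of \citep{P24}. It comes from Phragm\'en's ordered method, whose monotonicity is proved in \citep{J16}, and it resembles the probabilistic serial rule \citep{BM01}. What we add is the deterministic rounding.

Finally, the argument that we borrow from \citep{DLLS22} appears in the proof of their Theorem~3, which shows that no approval-with-runoff rule is both monotonic and weakly clone-proof. There, the second round is steered by voters who approve every candidate. Lemma~\ref{lem:persist} is our version of that argument.

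\section{Committee rules for ranked ballots}\label{sec:model}

There are $n$ voters, a set $C$ of $m$ candidates, and $k$ seats, with $1\le k<m$. A profile $P$ gives a strict ranking of $C$ for each voter. A rule $F$ maps each profile to a set $F(P)$ of exactly $k$ winners. The candidates come in a fixed order $c_1,\dots,c_m$.

A voter \emph{supports} a nonempty set $S\subseteq C$ if $S$ is the set of her first $|S|$ candidates. For an integer $\ell\ge1$, the set $S$ is \emph{$\ell$-entitled} if it has more than $\ell n/(k+1)$ supporters. Two sets are \emph{incomparable} if neither contains the other. Incomparable sets have no common supporter.

\subsection{Axioms}

\begin{definition}
A rule $F$ satisfies \textbf{PSC} if $|F(P)\cap S|\ge\min(\ell,|S|)$ whenever $S$ is $\ell$-entitled in $P$.
\end{definition}

This is the Droop version of the axiom. It implies the Hare version, so our positive results hold for both.

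A profile $P'$ is a \emph{$c$-improvement} of $P$ if one voter moves $c$ up and nothing else changes.

\begin{definition}
A rule $F$ is \textbf{monotonic} if $c\in F(P)$ implies $c\in F(P')$ for every $c$-improvement $P'$ of $P$.
\end{definition}

\begin{definition}
A rule $F$ satisfies \textbf{later-no-harm} if $c\in F(P)$ implies $c\in F(P')$ whenever $P'$ is obtained from $P$ by one voter reordering the candidates that she ranks below $c$.
\end{definition}

\subsection{Rules}

Our first two rules are for one and for two seats.

\drule{Agenda Majority (AM), $k=1$}{Elect $c_j$, where $j$ is the smallest index such that more than half of the voters rank $c_j$ first among $c_j,\dots,c_m$.}

For $k=2$, let $\E(P)$ be the family of $1$-entitled sets. Each has more than $n/3$ supporters, so \emph{no three members of $\E(P)$ are pairwise incomparable}. Call $P$ \emph{split} if $\E(P)$ has two disjoint members. In that case $\E(P)$ has exactly two minimal members, and they are disjoint. The \emph{score} of a candidate is the number of members of $\E(P)$ that contain her. The \emph{score order} sorts the candidates by decreasing score, then by decreasing number of first places, then by index.

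\drule{Coalition Count (CCount), $k=2$}{If $P$ is split, elect from each minimal member of $\E(P)$ its first candidate in the score order. Otherwise, elect the first two candidates in the score order.}

At most $nm$ sets have a supporter, so CCount can be computed in polynomial time.

The other rules use the following process. Let
\[
\kappa=\frac{n}{k+1}+\frac1{(k+1)^2}.
\]
Then $k\kappa<n<(k+1)\kappa$. Also, an $\ell$-entitled set has at least $(\ell n+1)/(k+1)\ge\ell\kappa$ supporters, because $\ell\le k$. During the time interval $[0,1]$, every voter gives at unit rate to her favorite candidate who is not yet \emph{full}, and a candidate is full once she has received $\kappa$. As $n<(k+1)\kappa$, at most $k$ candidates ever become full. The \emph{share} $\sigma_P(c)\in[0,1]$ is the amount received by $c$, divided by $\kappa$. We write $\sigma_P(S)$ for the total share of $S$. Note that $\sigma_P(C)=n/\kappa$ does not depend on $P$.

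\drule{Drop One (D1), $m=k+1$}{Elect everybody except the candidate of smallest index who never becomes full.}

For $m=k+2$, call a pair $L\subseteq C$ \emph{admissible} if, for every $U\subseteq C\setminus L$, fewer than $(|U|+1)\kappa$ voters rank both members of $L$ above all members of $C\setminus(L\cup U)$. The proof of Theorem~\ref{thm:losers} shows that admissible pairs exist.

\drule{Drop Two (D2), $m=k+2$}{Elect everybody except the admissible pair of smallest total share. Break ties by a fixed order on pairs.}

All four rules are anonymous.

\begin{example}
Let $k=2$ and $P=(2\times abcd,\ bacd,\ 2\times cdba,\ dcba,\ 2\times dbca)$. The $1$-entitled sets are $d$, $ab$, $cd$, $abc$, $bcd$ and $abcd$. The profile is split, with minimal sets $d$ and $ab$. Since $b$ has score $4$ and $a$ has score $3$, CCount elects $\{b,d\}$.

We have $\kappa=25/9$, and the shares of $a,b,c,d$ are $\frac{54}{75},\frac{31}{75},\frac{56}{75},1$. The lightest pair $\{a,b\}$ is not admissible, as $U=\emptyset$ shows. The next one, $\{b,c\}$, is admissible, so D2 elects $\{a,d\}$.
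\end{example}

We need three properties of shares. They are essentially known \citep{J16,P24}, and we prove them in the form that we use. We write $P-c$ for $P$ with $c$ deleted, keeping the same $\kappa$.

\begin{lemma}\label{lem:shares}
\begin{enumerate}
\item[(i)] If $S$ is $\ell$-entitled, then $\sigma_P(S)\ge\min(\ell,|S|)$.
\item[(ii)] If $P'$ is a $c$-improvement of $P$ and $\sigma_{P'}(c)<1$, then $\sigma_P(d)\ge\sigma_{P'}(d)$ for all $d\ne c$.
\item[(iii)] If $m\ge k+2$, then $\sigma_{P-c}(d)\ge\sigma_P(d)$ for all $d\ne c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), either all of $S$ becomes full, or its at least $\ell\kappa$ supporters give only to $S$.

Let $(R,R^*)$ be the runs of the process on $(P',P)$ for (ii), and on $(P,P-c)$ for (iii). Suppose that a voter is giving to $d\ne c$ at time $u$ in $R$. Then the candidates she ranks above $d$ in $R^*$ differ from $c$ and are full at time $u$ in $R$. This is immediate for (iii). For (ii), $c$ is never full in $R$, so the voter ranks $d$ above $c$ in $P'$, and she has the same candidates above $d$ in both profiles.

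We claim that every $d\ne c$ who becomes full in $R$ does so no later in $R^*$. Otherwise, take a counterexample $d$ with the earliest filling time $u_0$ in $R$. By the previous paragraph, whoever gives to $d$ at a time $u<u_0$ in $R$ also gives to $d$ at time $u$ in $R^*$. So $d$ is full by time $u_0$ in $R^*$, a contradiction.

Now let $d\ne c$. If $d$ becomes full in $R^*$, there is nothing to prove. If not, the claim shows that whoever gives to $d$ at some time in $R$ also gives to $d$ at that time in $R^*$.
\end{proof}

\section{Axiomatic analysis}\label{sec:analysis}

\subsection{With later-no-harm}

\begin{proposition}\label{prop:easy}
AM (for $k=1$) and D1 (for $m=k+1$) are monotonic and satisfy PSC and later-no-harm.
\end{proposition}

\begin{proof}
Consider AM. Let $S$ be supported by a majority, and let $c_j$ be its member of largest index. Then $c_j$ passes the majority test. No $c_i\notin S$ with $i<j$ passes it, since a majority prefers $c_j$ to $c_i$. This gives PSC. Next, the winner $c$ takes part in every test up to her own. Raising $c$ can only help her in her own test and hurt the earlier candidates in theirs. Reordering below $c$ affects none of these tests.

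Consider D1. PSC can fail only if the loser belongs to an $\ell$-entitled set $S$ with $\ell\ge|S|$. But all members of such a set become full, by Lemma~\ref{lem:shares}(i). Suppose that $c$ loses in a $c$-improvement of $P$. By Lemma~\ref{lem:shares}(ii), the candidates of smaller index are full in $P$ as well, and $c$ is not, because the total share is constant. So $c$ loses in $P$. Finally, no voter ever moves past the loser. Reordering below her leaves the process unchanged, so she still loses. Since reorderings can be undone, this gives later-no-harm.
\end{proof}

In large electorates there are no other cases.

\begin{theorem}\label{thm:imp}
Let $k\ge2$, $m\ge k+2$ and $n\ge(k+1)(5k+9)$. No monotonic rule satisfies PSC and later-no-harm.
\end{theorem}

Assume that $F$ is such a rule. Put
\[
q=\left\lfloor\frac n{k+1}\right\rfloor+1,\qquad s=(k+1)q-n .
\]
Then $1\le s\le k+1$ and $q\ge5s+5$.

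We first reduce to four candidates. Choose a set $D$ of four candidates and $k-2$ further candidates. For each of the latter, reserve $q$ voters with fixed ballots that rank her first. These $k-2$ candidates always win. The remaining $N=3q-s$ voters will rank $D$ on top, followed by the other candidates in a fixed order. As $N\ge2q$, the set $D$ is $2$-entitled, so \emph{exactly two members of $D$ win}. From now on we mention only these $N$ voters and their rankings of $D$. We use two facts.
\begin{itemize}
\item[(Q)] A set with at least $q$ supporters contains a winner.
\item[(T)] If $c$ wins and a ballot is replaced by any ballot with $c$ first, then $c$ still wins.
\end{itemize}
Fact (Q) follows from PSC. For (T), raise $c$ to the top and then reorder the rest.

A \emph{$c$-voter} is a voter who ranks $c$ first, and $p_c$ is the number of $c$-voters. By (T), whether $c$ wins does not depend on how the $c$-voters order the other candidates.

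For $x\in D$, an \emph{$x$-frame} specifies the first choice of every voter and the entire ballot of every $x$-voter. A \emph{completion} of a frame is a profile that agrees with it. An $x$-frame is \emph{regular} if
\begin{equation}\label{eq:regular}
p_x\ge q\qquad\text{and}\qquad p_a+p_b\ge q\quad\text{for all distinct }a,b\in D\setminus\{x\}.
\end{equation}
In a completion of a regular $x$-frame, $x$ wins, and so does exactly one of the other three candidates. The next lemma says that this last seat is filled by a runoff.

\begin{lemma}\label{lem:runoff}
For every regular $x$-frame $\pi$, exactly one candidate $e=e(\pi)$ in $D\setminus\{x\}$ loses in all completions. Moreover, each $a\in D\setminus\{x,e\}$ wins in every completion in which at least $q-p_a$ of the $e$-voters rank $a$ second. In particular, $a$ wins if all $e$-voters rank $a$ second.
\end{lemma}

\begin{proof}
Let $D\setminus\{x\}=\{a,b,c\}$. Write a completion as $(\alpha,\beta,\gamma)$, listing the ballots of the $a$-, $b$- and $c$-voters. Suppose that each of $a,b,c$ wins in some completion. A candidate's own coordinate is irrelevant to her, so there are $\alpha_0,\alpha_1,\beta_0,\beta_1,\gamma_0,\gamma_1$ such that
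\[
a\text{ wins at all }(\cdot,\beta_1,\gamma_0),\qquad
b\text{ wins at all }(\alpha_0,\cdot,\gamma_1),\qquad
c\text{ wins at all }(\alpha_1,\beta_0,\cdot).
\]
Consider $(\alpha_0,\beta_0,\gamma_0)$. If $a$ wins there, then $a$ and $c$ both win at $(\alpha_1,\beta_0,\gamma_0)$. If $b$ wins there, then $b$ and $a$ both win at $(\alpha_0,\beta_1,\gamma_0)$. If $c$ wins there, then $c$ and $b$ both win at $(\alpha_0,\beta_0,\gamma_1)$. Each case is impossible, so some candidate $e$ never wins.

Now let $a\notin\{x,e\}$, and take a completion in which at least $q-p_a$ of the $e$-voters rank $a$ second. Let all $a$-voters rank $e$ second, which does not affect whether $a$ wins. Then $\{a,e\}$ has at least $q$ supporters and $e$ loses, so $a$ wins by (Q). Such completions exist because $p_a+p_e\ge q$. Hence $e$ is unique.
\end{proof}

We call the two members of $D\setminus\{x,e(\pi)\}$ the \emph{finalists} of $\pi$. A voter is \emph{spare} in an $x$-frame if \eqref{eq:regular} holds without counting her. We now apply the idea of \citep{DLLS22}.

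\begin{lemma}\label{lem:persist}
If two $x$-frames $\pi$ and $\pi'$ differ only in one spare voter, then $e(\pi)=e(\pi')$.
\end{lemma}

\begin{proof}
Call this voter $v$. For $a\ne x$, let $\pi^a$ be the frame obtained by making $v$ an $a$-voter. It is regular, and it is the same whether we start from $\pi$ or from $\pi'$.

Let $a$ and $b$ be the finalists of $\pi$, and let $e=e(\pi)$. We show that $e(\pi^a)=e$. Complete $\pi$ so that all $e$-voters rank $a$ second and all $b$-voters rank $e$ second. Then $a$ wins, by Lemma~\ref{lem:runoff}. Give $v$ a ballot with $a$ first. The result is a completion of $\pi^a$, in which $a$ wins by (T). So $e(\pi^a)\ne a$. If $e(\pi^a)=b$, then $e$ would win in this completion too, since all its $b$-voters rank $e$ second. This is impossible, so $e(\pi^a)=e$.

The same holds for either finalist of $\pi$, and likewise for $\pi'$. Two pairs in a set of three candidates intersect, so $\pi$ and $\pi'$ have a common finalist $a$. Hence $e(\pi)=e(\pi^a)=e(\pi')$.
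\end{proof}

Let $t=q-s-1$. An $x$-frame is \emph{balanced} if $p_x=q$ and $p_a\le t$ for all $a\ne x$. In a balanced frame, any two candidates other than $x$ have at least $N-q-t=q+1$ first places together. So the frame is regular, and all voters except the $x$-voters are spare.

\begin{lemma}\label{lem:constant}
For each $x\in D$, the candidate $e(\pi)$ is the same for all balanced $x$-frames $\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:persist}, it suffices to connect any two balanced frames by changing spare voters one at a time. Let $h=\lceil q/2\rceil$. Since $q\ge2s+5$, we have $N\ge q+3h+1$. Call an $x$-frame \emph{standard} if $p_x\ge q$ and $p_a\ge h$ for all $a\ne x$.

Take a balanced frame, and name the other candidates so that $p_a\ge p_b\ge p_c$. Then $p_b\ge h$ because $p_b+p_c>q$, and $p_a>h$ because $p_a+p_b+p_c>3h$. If $p_c<h$, turn an $a$-voter into a $c$-voter. This voter is spare, the frame stays balanced, and $p_a,p_b$ stay at least $h$. Repeating this step, we reach a standard frame.

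It remains to connect a standard frame $\pi$ to another standard frame $\pi'$. Create $q$ slots for $x$ and $h$ slots for each other candidate. In each of the two frames, fill the slots with distinct voters whose first choices match them. A voter without a slot is spare, and there is always such a voter. We can therefore free any voter $v$ from her slot: a voter without a slot adopts $v$'s first choice and takes her place.

Starting from $\pi$, treat the slots one after another. Let $v$ be the voter who occupies the current slot in $\pi'$. Free $v$ if necessary, give her the entry she has in $\pi'$, and put her in this slot in place of its occupant. This does not disturb the slots already treated. Finally, give the voters without a slot their entries from $\pi'$.
\end{proof}

We denote this candidate by $e(x)$. Note that $e(x)\ne x$.

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Consider a profile with $p_c\le t$ for all $c\in D$. Such first-place counts exist, as $4t\ge N$. Let $x\in D$ and $a\in D\setminus\{x,e(x)\}$, and let $r$ be the number of $e(x)$-voters who rank $a$ second. We claim that
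\begin{equation}\label{eq:win}
a\text{ wins if }\ p_x+p_a+r\ge2q .
\end{equation}
Since $r<q$, the hypothesis gives $p_a>q-p_x$. Turn $q-p_x$ of the $a$-voters into $x$-voters. The new profile completes a balanced $x$-frame with $p_a+p_x-q\ge q-r$ first places for $a$. So $a$ wins there, by Lemma~\ref{lem:runoff}. Restoring the changed ballots one at a time and using (T) proves \eqref{eq:win}.

In particular, $a$ wins if all $e(x)$-voters rank $a$ second, because then $p_x+p_a+r\ge N-t=2q+1$. We now produce three winners in $D$.
\begin{itemize}
\item Suppose that the map $e$ takes three distinct values $y_i=e(x_i)$, $i=1,2,3$. The pairs $\{x_i,y_i\}$ are not all equal, so neither are the pairs $D\setminus\{x_i,y_i\}$. By Hall's theorem, there are distinct $a_1,a_2,a_3$ with $a_i\in D\setminus\{x_i,y_i\}$. Let all $y_i$-voters rank $a_i$ second. Then $a_1$, $a_2$ and $a_3$ all win.

\item Otherwise, since $e$ has no fixed point, it takes exactly two values $y$ and $z$, with $e(y)=z$ and $e(z)=y$. Let $u$ and $w$ be the other two candidates. By symmetry we may assume that $e(u)=y$. Take
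\[
p_y=p_z=p_u=t,\qquad p_w=N-3t=2s+3\le t .
\]
Let all $z$-voters rank $w$ second. Among the $y$-voters, let $2s+2$ rank $u$ second and another $2s+2$ rank $z$ second. This is possible because $t\ge4s+4$. Note that $2t+(2s+2)=2q$. Applying \eqref{eq:win} with $(x,a)=(y,w)$, $(z,u)$ and $(u,z)$ shows that $w$, $u$ and $z$ all win.
\end{itemize}
Both cases contradict the fact that exactly two members of $D$ win.
\end{proof}

None of the three axioms can be dropped from the theorem. STV with quota $\kappa$ satisfies PSC and later-no-harm. Electing the $k$ candidates with the most first places, with ties broken by index, is monotonic and satisfies later-no-harm. The remaining pair of axioms is the subject of the next two theorems.

\subsection{Two seats}

Raising a winner can destroy the entitled set that justified the other seat. The next lemma is the reason why this does no harm under CCount.

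\begin{lemma}\label{lem:dominant}
Let $k=2$, let $A$ be a minimal member of $\E(P)$, and let $a$ be the first candidate of $A$ in the score order. Then $a$ belongs to every member of $\E(P)$ that meets $A$. Consequently, if $P$ is not split, the first candidate in the score order belongs to every member of $\E(P)$.
\end{lemma}

\begin{proof}
A member that meets $A$ either contains $A$ or is incomparable with $A$. Those of the second kind form a chain, since no three members are pairwise incomparable. Choose $a^*\in A$ in the smallest set of this chain, or arbitrarily if the chain is empty. Then $a^*$ lies in every member that meets $A$. Every member containing $a$ meets $A$, and the score of $a$ is at least that of $a^*$. So $a$ lies in all these members too.

If $P$ is not split, all members meet $A$. Then $a$ has score $|\E(P)|$, and so does the first candidate in the score order.
\end{proof}

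\begin{theorem}\label{thm:two}
For $k=2$ and all $m$ and $n$, CCount is monotonic and satisfies PSC.
\end{theorem}

\begin{proof}
We start with PSC. Every $1$-entitled set contains a winner: by construction if $P$ is split, and by Lemma~\ref{lem:dominant} otherwise. Let $S$ be $2$-entitled with $|S|\ge2$. It shares a supporter with every member of $\E(P)$, so it is comparable with every member. If $P$ is split, then $S$ contains both minimal members, hence both winners. If $P$ is not split, take $d\in S$ and $c\notin S$. Every member containing $c$ contains $S$, and $S$ itself contains $d$ but not $c$. So $d$ has a higher score than $c$, and again both winners are in $S$.

For monotonicity, let $c$ win in $P$, and let $P'$ be a $c$-improvement of $P$. A set containing $c$ loses no supporter, and a set not containing $c$ gains none. Therefore:
\begin{itemize}
\item[(a)] every member of $\E(P)$ that contains $c$ is in $\E(P')$;
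\item[(b)] every member of $\E(P')$ that does not contain $c$ is in $\E(P)$.
\end{itemize}
For each $d\ne c$, it follows that the score of $c$ minus the score of $d$ does not decrease. The same is true of first places. Hence:
\begin{itemize}
\item[(c)] whoever precedes $c$ in the score order of $P'$ also precedes $c$ in that of $P$.
\end{itemize}

Suppose that $P$ is not split. Then $c$ is among the first two candidates in $P$, and by (c) also in $P'$. If $P'$ is not split, we are done. Otherwise, let $A'$ and $B'$ be the minimal members of $\E(P')$. They are disjoint, so they are not both in $\E(P)$. By (b), one of them, say $A'$, contains $c$, and then $B'\in\E(P)$. By Lemma~\ref{lem:dominant}, the first candidate $a$ in $P$ lies in $B'$. So $c$ is second in $P$, and only $a$ can precede $c$ in $P'$. As $a\notin A'$, candidate $c$ is first in $A'$ and wins.

Suppose that $P$ is split. Then $c$ is the first candidate of a minimal member $A$ of $\E(P)$. By (a) we have $A\in\E(P')$, and by (c) candidate $c$ is still first in $A$. If $P'$ is not split, its first candidate lies in $A$ by Lemma~\ref{lem:dominant}. This candidate is therefore $c$, who wins. If $P'$ is split, let $A'\subseteq A$ be a minimal member of $\E(P')$. If $c\notin A'$, then $A'\in\E(P)$ by (b), contradicting the minimality of $A$. So $c$ is the first candidate of $A'$ and wins.
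\end{proof}

Woodall also allows truncated ballots, which list a nonempty subset of the candidates. A voter then supports the initial segments of her list, and a $c$-improvement may insert an unlisted $c$ anywhere. CCount and the proofs above apply to this model as well; if $\E(P)$ is empty, $P$ is not split and the statements about its members are vacuous. Moreover, (a), (b) and (c) hold when candidates are appended to a ballot that already lists $c$. So \emph{under CCount, appending later preferences never harms a listed candidate}.

One cannot also require that appending never \emph{helps} a listed candidate. The two conditions together allow us to cut a ballot after a winner and refill it in another order. They therefore imply later-no-harm in our sense, and Theorem~\ref{thm:imp} applies.

\subsection{Two losers}

\begin{theorem}\label{thm:losers}
For $m=k+2$ and all $k$ and $n$, D2 is well defined, is monotonic and satisfies PSC.
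\end{theorem}

\begin{proof}
We first show that every candidate $c$ belongs to an admissible pair $\{c,d\}$ with $\sigma_P(d)<1$. Run the process on $P-c$. It has $k+1$ candidates, so some $d$ never becomes full. By Lemma~\ref{lem:shares}(iii), $\sigma_P(d)<1$. Let $U\subseteq C\setminus\{c,d\}$. In this run, a voter who ranks $d$ above all of $C\setminus(\{c,d\}\cup U)$ gives her whole unit to $U\cup\{d\}$. This set receives less than $(|U|+1)\kappa$, so there are fewer than $(|U|+1)\kappa$ such voters. Thus $\{c,d\}$ is admissible.

So D2 is well defined. Let $L$ be the pair that it drops in $P$. Both members of $L$ have share less than $1$: if $L=\{c,y\}$ and $\sigma_P(y)=1$, the pair $\{c,d\}$ just constructed would be lighter.

For PSC, suppose that $S$ is $\ell$-entitled and $|S\setminus L|<\min(\ell,|S|)$. Then $S$ meets $L$. If $|S\cap L|=1$, then $\ell\ge|S|$, and all members of $S$ have share $1$ by Lemma~\ref{lem:shares}(i). This contradicts the previous paragraph. If $L\subseteq S$, put $U=S\setminus L$. Then $\ell\ge|U|+1$, so $S$ has at least $(|U|+1)\kappa$ supporters. They rank both members of $L$ above $C\setminus(L\cup U)$, which contradicts admissibility.

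For monotonicity, let $P'$ be a $c$-improvement of $P$, and let $L'$ be the pair dropped in $P'$. Assume that $c\notin L$ and $c\in L'$. Lowering a member of a pair, or raising a non-member, cannot increase any of the counts that define its admissibility. So $L$ and $L'$ are admissible in both profiles. Since $c\in L'$, we have $\sigma_{P'}(c)<1$, and Lemma~\ref{lem:shares}(ii) applies. We get
\[
\sigma_P(L')\le\sigma_{P'}(L')\le\sigma_{P'}(L)\le\sigma_P(L)\le\sigma_P(L').
\]
The first inequality is the lemma applied to $C\setminus L'$, the total share being constant. The third is the lemma applied to $L$. The other two express the choice of $L'$ and of $L$. Hence $L$ and $L'$ are tied in both profiles, and the fixed order must prefer each of them to the other. This is a contradiction.
\end{proof}

Table~\ref{tab:summary} collects the results of this section.

\begin{table}[ht]
\centering
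\begin{tabular}{|l|c|c|}\hline
 & PSC, monotonic, later-no-harm & PSC, monotonic\\\hline\hline
$k=1$ & AM & AM\\\hline
$m=k+1$ & D1 & D1\\\hline
$k=2$, $m\ge4$ & $\emptyset$ & CCount\\\hline
$k\ge2$, $m=k+2$ & $\emptyset$ & D2\\\hline
$k\ge3$, $m\ge k+3$ & $\emptyset$ & open\\\hline
\end{tabular}
\caption{A named rule satisfies the axioms for every $n$. The symbol $\emptyset$ marks an impossibility for all $n\ge(k+1)(5k+9)$.}
\label{tab:summary}
\end{table}

\section{Single-peaked preferences}\label{sec:sp}

Suppose that $c_1,\dots,c_m$ is a left--right axis. A profile is \emph{single-peaked} on this axis if every set supported by a voter is an interval of it. Here we can handle all $k$ and $m$. We round the shares by systematic sampling \citep{M49}, with a fixed starting point in place of a random one. Let $Z_j=\sigma_P(\{c_1,\dots,c_j\})$ and $Z_0=0$.

\drule{Axis Rounding (AR)}{Elect $c_j$ if and only if the interval $(Z_{j-1},Z_j]$ contains an integer.}

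Each of these intervals has length at most $1$, and $k<Z_m<k+1$. So AR elects exactly $k$ candidates.

\begin{theorem}\label{thm:sp}
For all $k$, $m$ and $n$, AR is monotonic on all profiles, and satisfies PSC on the profiles that are single-peaked on the given axis.
\end{theorem}

\begin{proof}
In such a profile, an $\ell$-entitled set has the form $S=\{c_i,\dots,c_j\}$. By Lemma~\ref{lem:shares}(i), the interval $(Z_{i-1},Z_j]$ has length at least $\min(\ell,|S|)$. It contains at least that many integers, and they elect distinct members of $S$.

Now let $c_j$ win in an arbitrary profile $P$, and let $P'$ be a $c_j$-improvement. If $\sigma_{P'}(c_j)=1$, her new interval has length $1$ and she wins. Otherwise, no other share increases, by Lemma~\ref{lem:shares}(ii). So $Z_{j-1}$ does not increase and, since $Z_m$ is constant, $Z_j$ does not decrease. Her new interval contains her old one.
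\end{proof}

\section{Conclusion}\label{sec:conclusion}

With at least two seats, two losers and enough voters, no redesign of the transfers or eliminations of STV can make it monotonic while preserving both Droop proportionality and later-no-harm. This holds even for rules that treat voters or candidates unequally. Proportionality itself is not the obstacle for two seats or two losers. With two seats, one can even keep the promise that adding later preferences never hurts the earlier ones.

Whether PSC and monotonicity are compatible in general remains open. The smallest undecided case has three seats and six candidates. We also do not know whether Theorem~\ref{thm:imp} survives when the Droop quota is replaced by the Hare quota.

\end{document}
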